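\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\sA}{\mathsf A}
\newcommand{\ve}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Universality of stable limit laws]{Universality of stable limit laws for the parabolic Anderson model on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U(t)$ be the sum, over a box of side $L(t)$, of the solution to the parabolic Anderson model on $\ZZ^d$ with an i.i.d.\ potential having all positive exponential moments. We prove that for every $\alpha\in(0,2)$ there is a growth rate $L(t)$ at which $U(t)$, centered and scaled, converges to a totally asymmetric $\alpha$-stable law. This holds in every dimension if the potential lies in the domain of attraction of an extreme value distribution. In dimensions $d\ge2$ it also holds for every nonconstant potential that is bounded above, with no regularity assumption. The second case includes random walk among Bernoulli obstacles, whose known one-dimensional limits are not stable. For smooth tails, such as Weibull and double-exponential ones, we show that the limit depends only on the leading order of $\log L(t)$.

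\noindent{\it Keywords:} parabolic Anderson model, random obstacles, stable limit laws, annealed--quenched transition

\noindent{\it MSC 2020:} Primary 60K37, 60F05; secondary 60H25, 82B44.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The problem}

Let $(\xi(x))_{x\in\ZZ^d}$ be i.i.d.\ with values in $[-\infty,\infty)$. We always assume that $\xi(0)$ is not almost surely constant and that $H(t):=\log\EE e^{t\xi(0)}<\infty$ for all $t>0$. The parabolic Anderson model (PAM) is the equation
\[
\partial_tu=\Delta u+\xi u,\qquad u(0,\cdot)\equiv1,
\]
where $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$. If $X$ is the random walk with generator $\Delta$, then
\[
u(t,x)=\mathbf E_x\exp\Bigl(\int_0^t\xi(X_s)\,ds\Bigr).
\]
When $\xi$ takes the values $0$ and $-\infty$, this is the probability of survival among Bernoulli obstacles.

The moments of $u(t,0)$ are carried by rare islands of favorable potential. Depending on the upper tail of $\xi(0)$, an island is a single site, a bounded set, or a set of diverging diameter \cite{GM98,BK01,HKM06}. The sum
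\[
U(t):=\sum_{x\in\{1,\dots,L(t)\}^d}u(t,x)
\]
passes from quenched to annealed behavior as the box becomes large enough to contain such islands.

Ben Arous, Bogachev and Molchanov \cite{BBM05} described this passage in the absence of diffusion, that is, for sums of i.i.d.\ random exponentials. They found one threshold for the law of large numbers and another for the central limit theorem, with stable laws of every index below the second. For the PAM, the two thresholds were located by Ben Arous, Molchanov and Ram\'irez, first for obstacles \cite{BMR05} and then for a large class of potentials \cite{BMR07}.

Much less is known about the stable laws. On the lattice they were obtained for Weibull potentials in \cite{BMR19}. An earlier theorem for unbounded potentials was stated in \cite{GS15}; a problem with its normalization is reported in \cite{BMR19,KKY26}. Kim, Kim and Yi \cite{KKY26}, whose paper is our starting point, recently treated white noise on $\RR$. For obstacles, \cite{BMR05} determines the fluctuations below the second threshold only when $d=1$, and the infinitely divisible limits found there are not stable. We know of no published stable limit theorem for a potential whose islands grow with time.

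As explained in \cite{KKY26}, one needs the tail of the contribution of a single block up to a factor $1+o(1)$. The existing proofs compute this tail, by rank-one perturbation theory in \cite{BMR19} and by the Riccati transform in \cite{KKY26}. For a large island in dimension $d\ge2$, such a computation would require the free energy of its random boundary up to an additive $o(1)$. We show that the stable limit can be proved without it, and for very general potentials.

\subsection{Main results}

Let $\ell=\ell(t):=\lceil t^{11d}\rceil$ and $\TT:=(\ZZ/\ell\ZZ)^d$. Place an i.i.d.\ potential $\xi$ on $\TT$, let the walk move on $\TT$, and put
\[
Y=Y(t):=\sum_{x\in\TT}\mathbf E_x\exp\Bigl(\int_0^t\xi(X_s)\,ds\Bigr).
\]
For $\alpha>0$, the function $b\mapsto b^\alpha\PP(Y\ge b)$ is upper semicontinuous and tends to zero at $0$ and at $\infty$. Let $B_\alpha(t)$ be any point at which it is maximal, and set
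\begin{equation}\label{eq:scales}
n_\alpha(t):=\frac1{\PP(Y\ge B_\alpha(t))},\qquad L_\alpha(t):=\ell\,n_\alpha(t)^{1/d}.
\end{equation}
For $\alpha\in(0,2)$, let $\mathcal S_\alpha$ be the totally asymmetric stable law with characteristic function
\[
z\mapsto\exp\int_0^\infty\bigl(e^{izx}-1-iz\tau_\alpha(x)\bigr)\,\alpha x^{-\alpha-1}dx,
\]
where $\tau_\alpha(x)$ equals $0$, $x\mathbf 1_{\{x\le1\}}$ or $x$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. We are interested in the convergence
\begin{equation}\label{eq:stable}
\frac{U(t)-A(t)}{B(t)}\xrightarrow{\ d\ }\mathcal S_\alpha\qquad(t\to\infty).
\end{equation}
Here $A(t)=0$ if $\alpha<1$ and $A(t)=\EE U(t)$ if $\alpha>1$. For $\alpha=1$, $A(t)$ is a sum of truncated means, specified in Section~\ref{sec:blocks}.

\begin{theorem}[Stable limit theorem]\label{thm:main}
Assume one of the following.
\begin{enumerate}
\item[(E)] $d\ge1$, and $\xi(0)$ is in the max-domain of attraction of an extreme value distribution.
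\item[(B)] $d\ge2$, and $\xi(0)$ is bounded above.
\end{enumerate}
Let $\alpha\in(0,2)$ and $L(t)\sim L_\alpha(t)$. Then \eqref{eq:stable} holds with $B(t)=B_\alpha(t)$.
\end{theorem}

Under (B) the law of $\xi(0)$ may be discrete or singular, and its tail may oscillate arbitrarily. Hard obstacles are allowed at any density less than one.

The leading order of $\log L_\alpha$ can be read off from $M(t):=\log\EE u(t,0)$. Suppose that for some $\beta>0$ and some positive function $J$, regularly varying of index $\beta$,
\begin{equation}\label{eq:M}
\lim_{t\to\infty}\frac{M(pt)-pM(t)}{J(t)}=\mathsf f(p):=\frac{p^\beta-p}{\beta-1},\qquad p>0,
\end{equation}
with $\mathsf f(p)=p\log p$ if $\beta=1$. Let $q(y):=\inf\{v:\PP(\xi(0)>v)\le e^{-y}\}$.

\begin{theorem}[Explicit growth rates]\label{thm:explicit}
Assume \eqref{eq:M}, and let $\alpha\in(0,2)$.
\begin{enumerate}
\item[(i)] We have $d\log L_\alpha(t)\sim\alpha^\beta J(t)$.
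\item[(ii)] Suppose also that $\beta>d/(d+2)$ and that, near infinity, $q$ has a positive, continuous, regularly varying derivative. Then \eqref{eq:stable} holds for every $L(t)$ with $d\log L(t)\sim\alpha^\beta J(t)$, the scale being $B(t)=\sup\{b:\PP(Y\ge b)\ge(\ell/L(t))^d\}$.
\end{enumerate}
\end{theorem}

For Bernoulli obstacles, $M(t)\sim-c_*t^{d/(d+2)}$, where $c_*$ is the Donsker--Varadhan constant \cite{DV79,BK01}. Hence, if $d\ge2$, the summed survival probability has an $\alpha$-stable limit along boxes with
\[
d\log L_\alpha(t)\sim\frac{2c_*}{d+2}\,(\alpha t)^{d/(d+2)}.
\]
Part (ii) applies in every dimension to the following laws, by the moment asymptotics of \cite{GM98,BK01}:
\begin{itemize}
\item Weibull tails $\PP(\xi(0)>v)=\exp(-v^b)$, $b>1$, where $\beta=b/(b-1)$;
\item double-exponential tails $\PP(\xi(0)>v)=\exp(-e^{v/b})$, $b>0$, where $\beta=1$ and $J(t)=bt$;
\item bounded tails $\PP(\xi(0)>-v)=\exp(-v^{-b})$, $b>0$, where $\beta=(d+2b)/(d+2b+2)$.
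\end{itemize}

\begin{remark}
Outside the setting of Theorem~\ref{thm:explicit}(ii), and in particular for obstacles, we prove convergence only for $L(t)\sim L_\alpha(t)$. In contrast with \cite{KKY26}, our scales are not given in closed form.
\end{remark}

Here is the plan of the proof. As in \cite{BMR19,KKY26}, a decomposition into blocks reduces Theorem~\ref{thm:main} to the limit $n_\alpha\PP(Y\ge xB_\alpha)\to x^{-\alpha}$. The level $B_\alpha$ is chosen in the manner of a P\'olya peak, so that the inequality $n_\alpha\PP(Y\ge xB_\alpha)\le x^{-\alpha}$ holds by definition. What remains is to show that the law of $\log Y$ is smooth on scale one near this level. Under (E) we deduce this from the convexity of $\log Y$ in $\xi$, by shifting a few high values of the potential. A shift of the potential was used for double-exponential tails in \cite{BK16}.

Under (B) there may be no continuous parameter to shift, and the smoothness comes from the boundary of the island. We show that the boundary carries a diverging number of \emph{switches}, sites at which a change of the potential moves $\log Y$ by a small but not negligible amount. A Hardy-type inequality shows that switches interact weakly, and a discrete integration by parts finishes the proof. The shape of the island is never identified. The modifications of the potential are related to the obstacle removal arguments of \cite{DFSX20}, the counting of switches to Kesten's pattern theorem \cite{Kes63}, and the last step to the smoothing estimates of \cite{RR15}.

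Section~\ref{sec:torus} states the tail asymptotics and proves them under (E). Section~\ref{sec:bounded} proves them under (B). Theorems~\ref{thm:main} and~\ref{thm:explicit} are proved in Sections~\ref{sec:blocks} and~\ref{sec:explicit}.

\medskip\noindent\textbf{Notation.}
Limits are taken as $t\to\infty$, and inequalities are asserted for large $t$. Positive constants $c,C$ do not depend on $t$ and may vary between occurrences. Distances are measured in the supremum norm. We write $\sA f(x)=\sum_{y\sim x}f(y)$, and $\|\nabla f\|_2^2$ for the sum of $(f(x)-f(y))^2$ over all edges.

\section{The Anderson Hamiltonian on a torus}\label{sec:torus}

\subsection{The extremal level}

Fix $\alpha>0$ and put
\[
F:=\log(Y/B_\alpha),\qquad I:=\log n_\alpha,\qquad E_*:=-t^{-1}\log B_\alpha,\qquad\QQ:=n_\alpha\PP.
\]
The main part of the paper is the proof of the following statement.

\begin{theorem}\label{thm:tail}
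Under \textup{(E)} or \textup{(B)}, $I/\log t\to\infty$ and $\QQ(F\ge s)\to e^{-\alpha s}$ for every $s\in\RR$.
\end{theorem}

Let $V:=-\xi$ and $h:=-\Delta+V=2d+V-\sA$, acting on the functions on $\TT$ that vanish where $V=\infty$. Let $E\le E_2$ be its two lowest eigenvalues, equal to $+\infty$ if they do not exist, and let $\varphi\ge0$ be a ground state with $\|\varphi\|_2=1$. Since $Y=\langle1,e^{-th}1\rangle$,
\begin{equation}\label{eq:spec}
e^{-tE}\le Y\le\ell^de^{-tE},\qquad0\le Y-\|\varphi\|_1^2e^{-tE}\le\ell^de^{-tE_2}.
\end{equation}
The choice of $B_\alpha$ and the first inequality give, for all real $s$ and $\lambda$,
\begin{equation}\label{eq:ext}
\QQ(F\ge0)=1,\qquad\QQ(F\ge s)\le e^{-\alpha s},\qquad\QQ(E\le\lambda)\le e^{\alpha t(\lambda-E_*)}.
\end{equation}
Write $\mathsf c(v):=-\log\PP(V(0)\le v)$. Let $f$ be a function on $\TT$ with $\|f\|_2=1$, and let $v$ be a real function on its support. If $V\le v$ on this support, then $E\le\|\nabla f\|_2^2+\langle v,f^2\rangle$. Thus \eqref{eq:ext} yields the deterministic inequality
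\begin{equation}\label{eq:comp}
0\le I\le\alpha t\bigl(\|\nabla f\|_2^2+\langle v,f^2\rangle-E_*\bigr)+\sum_{x:f(x)\ne0}\mathsf c(v(x)).
\end{equation}

Finally, let $R:=\lceil t^{1/(d+2)}\rceil$, and let $\zeta$ be the normalized Dirichlet ground state of a cube of side $R$, so that $\|\nabla\zeta\|_2^2\le CR^{-2}$. Expanding squares gives the usual localization formula for $f_z:=\zeta(\cdot-z)\varphi$:
\begin{equation}\label{eq:IMS}
\sum_{z\in\TT}f_z^2=\varphi^2,\qquad\sum_{z\in\TT}\|\nabla f_z\|_2^2\le\|\nabla\varphi\|_2^2+CR^{-2}.
\end{equation}

\subsection{Sharp tail asymptotics in a domain of attraction}

Assume (E), and write $\xi(x)=q(\eta_x)$ with independent standard exponential variables $\eta_x$. The Fr\'echet domain is excluded because $H$ is finite. By \cite[Chapter~1]{dHF06}, there are $\nu\ge0$ and a positive function $\mathsf a$ such that, locally uniformly in $\theta$,
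\begin{equation}\label{eq:deHaan}
\lim_{y\to\infty}\frac{q(y+\theta)-q(y)}{\mathsf a(y)}=\int_0^\theta e^{-\nu r}\,dr.
\end{equation}
In particular $q(y+1)-q(y)=e^{-\nu y+o(y)}$. A \emph{$k$-segment} is a set $D_x=\{x+i\mathbf e_1:0\le i<k\}$. For a $k$-segment $D$, the variable $T_D:=k\min_D\eta$ is standard exponential.

\begin{lemma}\label{lem:segment}
For all $\ve,K,\theta_0>0$ there is $k$ with the following properties.
\begin{enumerate}
\item[(a)] For large $y$ and $|\theta|\le\theta_0$, we have $q(y+\frac{\ve+\theta}k)+q(y+\frac{\ve-\theta}k)\ge2q(y)$.
\item[(b)] On $\{F\ge0\}$, some $k$-segment has $T_D\ge K\log t$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:deHaan}, (a) holds for every $k$ if $\nu=0$, and for all large $k$ if $\nu>0$. Apply \eqref{eq:comp} with $f=\zeta$ and $v\equiv-q(y)$, for which $\mathsf c(v)\le y$. Together with \eqref{eq:spec}, this gives
\[
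E\le-q(y)+C(1+y)R^{-2}\quad\text{on }\{F\ge0\},\text{ for every }y>0.
\]
If $\nu=0$, take $y=\lceil K\log t\rceil+1$. Since $q(y)-q(y-1)=t^{o(1)}$, we obtain $\min V\le E<-q(y-1)$. So (b) holds with $k=1$.

If $\nu>0$, we may add a constant to $\xi$ so that $-q(y)=e^{-\nu y+o(y)}$. Taking for $y$ a large multiple of $\log t$ gives $E\le t^{-c}$. Summation over $x$ shows that for some $x$ with $\varphi(x)>0$,
\[
\sum_{z\in D_x}\bigl(V(z)\varphi(z)^2+(\varphi(z+\mathbf e_1)-\varphi(z))^2\bigr)\le kE\varphi(x)^2.
\]
Then $\varphi\ge\varphi(x)/2$ and $V\le4kE$ on $D_x$. Hence $\min_{D_x}\eta\ge c\log t$ with $c$ independent of $k$, and (b) holds for all large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail} under \textup{(E)}]
By (b), $\PP(F\ge0)\le\ell^dt^{-K}$ for every $K$. Thus $I/\log t\to\infty$.

Fix $s>0$ and $\ve\in(0,1/2)$. Put $\theta_0=2\alpha s+2$ and $y=K\log t$, where $K$ is so large that $\ell^de^{-\ve y/2}\to0$. Take $k$ from Lemma~\ref{lem:segment}, and give the $k$-segments the weights $w_D=e^{\ve T_D}/\sum_{D'}e^{\ve T_{D'}}$.

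Fix $D$. Condition on $\eta$ outside $D$ and on the differences of its values inside $D$. The remaining variable $T=T_D$ is still standard exponential, $F=F(T)$ is nondecreasing, and $\log w_D$ is $\ve$-Lipschitz in $T$. Put
\[
\tau(r)=\inf\{T>0:F(T)\ge r\},\qquad\mathsf m(\tau)=\int_\tau^\infty w_D\,e^{-T}dT.
\]
Then $\QQ(F\ge r)=\sum_D\int\mathsf m(\tau(r))\,d\QQ$, and $(\log\mathsf m)'\in[-1-\ve,-1+\ve]$.

If $\tau(0)<y/4$, then $\mathsf m(\tau(0))\le2(\mathsf m(\tau(0))-\mathsf m(y/2))$. By (b), the contribution of this case to $\QQ(F\ge0)$ is at most
\[
2\sum_D\int w_D\mathbf 1_{\{F\ge0,\,T_D<y/2\}}\,d\QQ\le2\ell^de^{-\ve y/2}\to0.
\]
If $y/4\le\tau(0)<\infty$, we claim that
\begin{equation}\label{eq:line}
e^{\alpha s}\mathsf m(\tau(s))+e^{-\alpha s}\mathsf m(\tau(-s))\ge(2-C\ve)\,\mathsf m(\tau(0)),
\end{equation}
with $C$ depending only on $\alpha s$. Let $\theta=\tau(0)-\tau(-s)$. If $\theta\ge\theta_0$, the second term alone is large enough. Otherwise we use that $F$ is convex and increasing in $\xi$. By (a),
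\[
F(T+\ve+\theta')+F(T+\ve-\theta')\ge2F(T)\qquad(T\ge y/4,\ |\theta'|\le\theta_0).
\]
If $\theta+\ve<\theta_0$, take $T$ slightly above $\tau(0)$ and $T+\ve-\theta'$ slightly below $\tau(-s)$. It follows that $\tau(s)\le\tau(0)+\theta+2\ve$, and the arithmetic--geometric mean inequality gives \eqref{eq:line}. If $\theta_0-\ve\le\theta<\theta_0$, the second term again suffices, since $e^{(\theta_0-\ve)/2-\alpha s}\ge e^{3/4}>2$.

Integrate \eqref{eq:line}, sum over $D$, and let $t\to\infty$ and then $\ve\to0$. We obtain
\[
\liminf\bigl(e^{\alpha s}\QQ(F\ge s)+e^{-\alpha s}\QQ(F\ge-s)\bigr)\ge2.
\]
By \eqref{eq:ext} each term is at most one. Hence both tend to one.
\end{proof}

\section{Potentials that are bounded above}\label{sec:bounded}

Assume (B). Adding a constant to $\xi$ changes neither $F$ nor $I$, so we let $\operatorname{ess\,inf}V(0)=0$. Fix $a\in(0,1)$ with $p_-:=\PP(V(0)\ge2a)>0$. Put $p_+:=\PP(V(0)\le a)>0$ and $p:=p_+\wedge p_-$.

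A site has type $+$, and is \emph{open}, if $V\le a$ there. It has type $-$, and is a \emph{trap}, if $V\ge2a$. Otherwise it has type $0$. We realize $V(x)=V^{\sigma(x)}(x)$, where the types $\sigma(x)$ and the values $V^+(x),V^-(x),V^0(x)$ are independent, each value having the conditional law given its type. Denote the whole collection by $\omega$.

A \emph{modification} of $\omega$ on a set $S$ replaces the types on $S$ by a pattern $\tau\in\{+,-\}^S$. The result is written $\omega^{S,\tau}$, and its \emph{size} is $|S|$. For every event $\mathcal A$,
\begin{equation}\label{eq:mod}
\QQ(\omega^{S,\tau}\in\mathcal A)\le p^{-|S|}\,\QQ(\mathcal A).
\end{equation}
Quantities computed in a configuration $\omega'$ carry a prime. A statement holds \emph{typically} if it holds on $\{F\ge-\log t\}$ outside a set of $\QQ$-measure $o(1)$. Typical configurations exist because $\QQ(F\ge0)=1$. By \eqref{eq:spec} they satisfy $E\le E_*+Ct^{-1}\log t$.

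\subsection{The spectral gap and the ground state}

Put $g:=I/(8\alpha t)$ and $\kappa:=1/10$.

\begin{lemma}\label{lem:apriori}
We have $E_*\to0$, $g\to0$ and $I\ge ct^{d/(d+2)}\ge ct^{1/2}$. Typically $\|\varphi\|_1\ge cg^{-d/4}$.
\end{lemma}

\begin{proof}
Since $Y\le\ell^d$, we have $E_*\ge-o(1)$. Apply \eqref{eq:comp} with $v\equiv\ve$ and a fixed finitely supported $f$ such that $\|\nabla f\|_2^2\le\ve$. This gives $E_*+8g\le2\ve+o(1)$, and the first two claims follow.

The variable $\mathsf c(V(0))$ is stochastically smaller than a standard exponential. By the exponential Markov inequality, typically $\sum_{x\in D}\mathsf c(V(x))\le2I+4R^d$ for every cube $D$ of side $R$. Regard the function $f_z$ of \eqref{eq:IMS} as a function on $\ZZ^d$, and dilate it together with the potential:
\[
\tilde f(y)=2^{-d/2}f_z(\lfloor y/2\rfloor),\qquad v(y)=V(\lfloor y/2\rfloor).
\]
The dilation preserves the norm and the potential energy, halves the kinetic energy, and multiplies the sum in \eqref{eq:comp} by $2^d$. Therefore
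\[
0\le\alpha t\bigl(\tfrac12\|\nabla f_z\|_2^2+\langle V-E_*,f_z^2\rangle\bigr)+C(I+R^d)\|f_z\|_2^2.
\]
Summing over $z$ and using \eqref{eq:IMS}, we find that typically
\begin{equation}\label{eq:virial}
t\|\nabla\varphi\|_2^2\le C(I+R^d).
\end{equation}

Let $r^d$ be a large constant multiple of $I+\log t$, with $r$ rounded to an integer. Typically the traps have density at least $p/2$ in every cube of side $r$. The Poincar\'e inequality in these cubes gives
\[
1\le C\sum_{x\text{ trap}}\varphi(x)^2+Cr^2\|\nabla\varphi\|_2^2\le CE+Ct^{-1}(I+\log t)^{2/d}(I+R^d).
\]
As $E\to0$, this forces $I\ge cR^d$. Now \eqref{eq:virial} reads $\|\nabla\varphi\|_2^2\le Cg$. The last claim follows from Nash's inequality $1\le Cr^2\|\nabla\varphi\|_2^2+Cr^{-d}\|\varphi\|_1^2$, used with $r=\lfloor cg^{-1/2}\rfloor$.
\end{proof}

The next lemma provides a spectral gap that survives modifications. Its first step is a higher-dimensional counterpart of the bound on the second eigenvalue in \cite{KKY26}.

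\begin{lemma}\label{lem:gap}
Typically, every modification $\omega'$ of size $0\le j\le3t^\kappa$ satisfies
\[
E'\ge E-C(j+1)t^{-1}\log t,\qquad E_2'\ge E_*+2g.
\]
If moreover $E'\le E+t^{-1}\log^2t$, then $E_2'-E'\ge g$, and $\varphi'\le\exp(-\frac12\log^2t)$ outside a cube of radius $Cg^{-1/2}\log^2t$.
\end{lemma}

\begin{proof}
Suppose that $E_2\le\lambda$. Then two disjoint sets each have principal Dirichlet eigenvalue at most $\lambda$. Indeed, if the second eigenfunction changes sign, take the sets where it is positive and negative. If it does not, take its support and that of $\varphi$. The van den Berg--Kesten--Reimer inequality, which is valid for general product measures \cite{AGH18}, gives $\PP(E_2\le\lambda)\le\PP(E\le\lambda)^2$. By \eqref{eq:ext},
\[
\QQ(E_2\le E_*+2g)\le e^{-I+4\alpha tg}=e^{-I/2}.
\]
There are at most $(2\ell^d)^j$ modifications of size $j$. The two displayed claims follow from \eqref{eq:ext}, \eqref{eq:mod} and a union bound. They imply the bound on $E_2'-E'$.

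Let $o$ maximize $\varphi'$, so that $\varphi'(o)\ge\ell^{-d/2}$. Conjugating $h'-E'$ by $\exp(\sqrt g\,|\cdot-o|)$ gives an operator whose symmetric part is at least $-Cg$. Hence
\[
\varphi'(x)\varphi'(o)-e^{-sg}\le e^{-s(h'-E')}(x,o)\le\exp\bigl(Csg-\sqrt g\,|x-o|\bigr).
\]
Take $s=g^{-1}\log^2t$.
\end{proof}

We shall repeatedly use the following deterministic inequality of Hardy type.

\begin{lemma}\label{lem:hardy}
Let $\mathcal T$ be a set of traps in a configuration $\omega$. If $|\lambda|\le1$ and $\lambda\le E(\omega^{\mathcal T,+})$, then
\[
\langle f,(h-\lambda)f\rangle\ge c\sum_{z\in\mathcal T}(\sA f(z))^2
\]
for all $f$ in the domain of $h$. The constant depends only on $d$ and $a$.
\end{lemma}

\begin{proof}
After splitting $\mathcal T$ into $2d+1$ parts, we may assume that no two of its sites are adjacent. Let $f_0=f\mathbf 1_{\mathcal T^c}$, $\mathcal E=\langle f_0,(h-\lambda)f_0\rangle$ and $\Sigma=\sum_{z\in\mathcal T}(\sA f(z))^2$. Minimize the quadratic form over the values on $\mathcal T$, first in $\omega$ and then in $\omega^{\mathcal T,+}$. This gives
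\[
\langle f,(h-\lambda)f\rangle\ge\mathcal E-\frac\Sigma{2d+2a-\lambda},\qquad\mathcal E-\frac\Sigma{2d+a-\lambda}\ge0.\qedhere
\]
\end{proof}

\subsection{Local changes of the potential}

In this subsection $\omega$ is a fixed typical configuration, and all estimates are uniform in $\omega$. Put
\[
\psi:=\sqrt t\,\varphi,\qquad\gamma:=t^{2\kappa-1}.
\]
For a modification $\omega'$ of size at most $3t^\kappa$, Lemma~\ref{lem:gap} shows that $h'-E+\gamma$ is positive definite. Let $G'$ be its inverse, extended by zero to $\{V'=\infty\}$, and set
\[
\Psi':=\gamma G'\psi,\qquad W':=\gamma^2\langle\psi,G'\psi\rangle.
\]
Here $E$ and $\psi$ always belong to $\omega$. In particular $\Psi=\psi$ and $W=t\gamma$. The next lemma allows us to replace $F$ by $W$.

\begin{lemma}\label{lem:approx}
Fix $j$. For every modification of size at most $j$, either $F'-F=W'-W+O(t^{-\kappa})$, or both differences are less than $-\log t$.
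\end{lemma}

\begin{proof}
If $E'-E>t^{-1}\log^2t$, the second alternative follows from \eqref{eq:spec} and from $W'\le t\gamma^2/(\gamma+E'-E)$.

Otherwise let $\omega''$ be the modification with potential $V\wedge V'$. Lemma~\ref{lem:gap} applies to all three configurations. The gap gives
\[
\tfrac g2\|\varphi-\varphi''\|_2^2\le\langle\varphi,(h''-E'')\varphi\rangle\le E-E'',
\]
and likewise for $\varphi'$. Thus $\|\varphi-\varphi'\|_2^2\le CI^{-1}\log^2t$. By the decay in Lemma~\ref{lem:gap} and the Cauchy--Schwarz inequality,
\[
\|\varphi-\varphi'\|_1\le Cg^{-d/4}I^{-1/2}(\log t)^{d+1}\le t^{-\kappa}\|\varphi\|_1,
\]
where we also used Lemma~\ref{lem:apriori}. Hence \eqref{eq:spec} gives $F'-F=t(E-E')+O(t^{-\kappa})$. On the orthogonal complement of $\varphi'$, the norm of $G'$ is at most $1/\gamma$. Therefore
\[
W'=\frac{t\gamma^2}{\gamma+E'-E}+O\bigl(t\gamma\|\varphi-\varphi'\|_2^2\bigr)=W+t(E-E')+O(t^{-\kappa}).\qedhere
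\]
\end{proof}

The advantage of $W'$ is that it is a sum of nonnegative terms. Put $w'(z)=(2d+V'(z)-E+\gamma)^{-1}$. Since $h'-E+\gamma$ is positive definite, the path expansion of $G'$ converges. It shows that $W'$ is the total weight of all nearest-neighbor paths $(x_0,\dots,x_k)$, where a path has weight
\[
\gamma^2\psi(x_0)\psi(x_k)\prod_{i=0}^kw'(x_i).
\]
Let $W_S'$ be the weight of the paths that visit a set $S$, and $W'_{x,S}$ that of the paths that visit both $x$ and $S$. For $x\ne y$ of finite potential, put
\[
\varrho_{xy}':=\frac{G'(x,y)}{\sqrt{G'(x,x)G'(y,y)}},
\]
and put $\varrho'_{xy}=0$ otherwise. Cutting paths at their first and last visits to a site gives
\begin{equation}\label{eq:visits}
W_x'=\frac{\Psi'(x)^2}{G'(x,x)},\qquad W'_{x,y}\le2\varrho'_{xy}\sqrt{W_x'W_y'}.
\end{equation}
The ratio $G'(x,y)/G'(y,y)$ is a sum over the paths from $x$ stopped on reaching $y$. So $(\varrho'_{xy})^2$ is a product of two path sums, and it increases when $V'$ decreases.

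Suppose that $\omega'$ has size at most $2t^\kappa$, and that $D$ consists of at most $t^\kappa$ sites, each adjacent to a trap of $\omega'$. By Lemma~\ref{lem:gap}, we may apply Lemma~\ref{lem:hardy} to one such trap for each site, with $\lambda=E-\gamma$ and $f=G'(\cdot,y)\ge0$. The result is
\begin{equation}\label{eq:green}
\sum_{x\in D}G'(x,y)^2\le CG'(y,y)\qquad(y\in\TT),
\end{equation}
where $C$ depends only on $d$ and $a$.

A \emph{switch} is a site of type $+$ or $-$ that is adjacent to a trap. In any configuration $\omega'$, its \emph{influence} is
\[
\delta_x(\omega'):=F((\omega')^{x,+})-F((\omega')^{x,-})\in[0,\infty].
\]
Let $\hat\delta_x$ be the same difference for $W$. Turning an open site into a trap multiplies the weight of each path through it by at most $1-c$. Hence
\begin{equation}\label{eq:infl}
c\,W_x((\omega')^{x,+})\le\hat\delta_x(\omega')\le W_x((\omega')^{x,+}).
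\end{equation}
The following lemma says that a local change affects few influences. Put $P:=24d^2/\kappa$.

\begin{lemma}\label{lem:weak}
Fix $j$ and $K$. Let $\omega'$ be a modification on a set $S$ with $|S|\le j$ and $W_S,W_S'\le K$. Then
\[
\sum_x\bigl|\delta_x(\omega)\wedge2-\delta_x(\omega')\wedge2\bigr|^P\le C(j,K),
\]
where the sum runs over the switches at distance at least $2$ from $S$.
\end{lemma}

\begin{proof}
We compare both configurations with the one in which $V=\infty$ on $S$. Let $\hat\delta_x^\circ$ be the value of $\hat\delta_x$ there. Let $D$ be a set of at most $t^\kappa$ pairwise nonadjacent switches from the sum.

For $x\in D$, use bars for the configuration $(\omega')^{x,+}$, and put $r_x=\sum_{y\in S}\bar\varrho_{xy}$. Opening all of $D$ can only increase $r_x$, and it leaves each site of $D$ adjacent to a trap. The Green function at an open site is at least $c$. So \eqref{eq:green} gives $\sum_{x\in D}r_x^2\le Cj^2$.

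By \eqref{eq:visits} and \eqref{eq:infl},
\[
\bar W_{x,S}\le r_x(\bar W_x+\bar W_S),\qquad\bar W_x\le C\hat\delta^\circ_x+\bar W_{x,S},\qquad\bar W_S\le K+\bar W_{x,S}.
\]
If $r_x\le1/4$, it follows that
\[
0\le\hat\delta_x(\omega')-\hat\delta_x^\circ\le\bar W_{x,S}\le2r_x(K+C\hat\delta_x^\circ).
\]
In all cases, therefore, $|\hat\delta_x(\omega')\wedge2-\hat\delta_x^\circ\wedge2|\le Cr_x$. The same argument applies to $\omega$. Since $|W'-W|\le K$, Lemma~\ref{lem:approx} lets us replace $\hat\delta_x\wedge2$ by $\delta_x\wedge2$ in $\omega$ and $\omega'$, with error $O(t^{-\kappa})$.

Every set is a union of $2d+1$ sets of pairwise nonadjacent sites. We have thus shown that the squares of any $t^\kappa$ of the differences in the statement have a bounded sum. Apart from the $t^\kappa$ largest, the differences are then at most $Ct^{-\kappa/2}$. As $\ell^dt^{-\kappa P/2}\le1$, the lemma follows.
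\end{proof}

\subsection{The boundary of the island}

We now use the assumption $d\ge2$ to find many places at which a switch can be built. In this subsection, constants that depend on the parameter $\rho$ carry it as a subscript.

\begin{lemma}\label{lem:cubes}
For every large integer $\rho$, there are typically at least $c_\rho\log t$ disjoint cubes $S$ of radius $\rho$ with the following properties: $S$ contains a trap, $\max_S\psi>1$, and $\psi\le\sA\psi\le C\rho^{d/2}$ on $S$.
\end{lemma}

\begin{proof}
Since $\sA\psi=(2d+V-E)\psi$ wherever $V$ is finite, $\psi\le\sA\psi$ everywhere, and
\begin{equation}\label{eq:harnack}
\sA\psi(z)\le C\psi(z)\quad\text{if $z$ is not a trap.}
\end{equation}
For any set $D$, Lemma~\ref{lem:hardy} with $f=\psi$, \eqref{eq:mod} and \eqref{eq:ext} give
\begin{equation}\label{eq:raise}
c\sum_{z\in D\text{ trap}}(\sA\psi(z))^2\le t\bigl(E-E(\omega^{D,+})\bigr),\qquad\QQ\bigl(E(\omega^{D,+})\le E_*-s/t\bigr)\le p^{-|D|}e^{-\alpha s}.
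\end{equation}
Taking singletons, we see that typically $(\sA\psi)^2\le C\log t$ at every trap. Lemmas~\ref{lem:apriori} and~\ref{lem:gap} give $\max\psi^2\ge ctg^{d/2}(\log t)^{-2d}\ge t^c$. A neighbor of a site with $\psi>\log t$ is not a trap. So \eqref{eq:harnack} shows that $\psi>1$ on a cube of radius $c\log t$ around the maximum.

Consider the sites at distance less than $\rho$ from $\{\psi>1\}$, and take the connected component containing this cube. It has at most $(2\rho)^dt=o(\ell)$ sites, so it can be viewed as a subset of $\ZZ^d$. Its exterior vertex boundary is connected under steps of supremum length one \cite{Tim13}. This boundary has diameter at least $c\log t$, and each of its sites is at distance exactly $\rho$ from $\{\psi>1\}$.

Put $m=\lfloor c\rho^{-1}\log t\rfloor$. A \emph{chain} is a family of $m$ disjoint cubes of radius $\rho$ whose centers are connected under steps of length at most $4\rho+1$. There are at most $\ell^d(C\rho^d)^m\le e^{C\rho m}$ chains. From a maximal subset of the boundary with mutual distances greater than $2\rho$, we can extract a chain. Each of its cubes has $\max\psi>1$, and $\psi\le1$ on the concentric cube of radius $\rho-1$.

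Apply \eqref{eq:raise} to the union of each chain, with $s=Cm\rho^d$. Typically, the sum of $(\sA\psi)^2$ over the traps of our chain is then at most $Cm\rho^d$. So in at least $3m/4$ of its cubes, $\sA\psi\le C\rho^{d/2}$ at all traps. Every site of a cube is within $d$ steps of the smaller concentric cube. By \eqref{eq:harnack}, the bound $\sA\psi\le C\rho^{d/2}$ extends to the whole of these cubes.

It remains to show that typically fewer than $m/4$ cubes of our chain are free of traps. Otherwise let $D$ be the union of the trap-free cubes, and let $E^D$ be the lowest eigenvalue after setting $V=\infty$ on $D$. By \eqref{eq:harnack}, $\sA\psi\le C$ on $D$. The test function $\psi\mathbf 1_{D^c}$ gives
\[
t(E^D-E)\le2\sum_{z\in D,\ z'\notin D,\ z\sim z'}\psi(z)\psi(z')\le Cm\rho^{d-1}.
\]
As $\log t\le C\rho m$, we obtain $t(E^D-E_*)\le Cm\rho^{d-1}$. For fixed $D$, the variable $E^D\ge E$ is independent of the types in $D$. By \eqref{eq:ext}, the $\QQ$-measure of the event that such a set $D$ exists is at most
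\[
e^{C\rho m}\,2^m\,(1-p)^{m\rho^d/4}\,e^{Cm\rho^{d-1}}.
\]
This tends to zero if $\rho$ is large.
\end{proof}

For an interval $\mathcal J$, let $\mathcal N(\mathcal J)$ be the number of switches with $\delta_x\in\mathcal J$.

\begin{proposition}\label{prop:many}
For every $\delta\in(0,1)$ there is $\delta'>0$ such that, for all $s$ and $K$,
\[
\QQ\bigl(F\ge-s,\ \mathcal N([\delta',\delta])\le K\bigr)\to0.
\]
\end{proposition}

\begin{proof}
We first build one switch. Let $\omega$ be typical, and let $S$ be a cube from Lemma~\ref{lem:cubes}, with center $x$. For $z\in S$, put
\[
\mathsf b(z)=\sum\gamma\psi(x_0)\prod_{i<k}w(x_i),
\]
the sum running over the paths $(x_0,\dots,x_k)$, $k\ge0$, whose only site in $S$ is $x_k=z$. This quantity is unchanged by modifications on $S$. For every such modification, and for $\omega$ itself,
\begin{equation}\label{eq:entrance}
\Psi'(y)=\sum_{z\in S}G'(y,z)\mathsf b(z)\quad(y\in S),\qquad W_S'=\sum_{z\in S}\mathsf b(z)\Psi'(z).
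\end{equation}
We have $\mathsf b\le\gamma\psi+\sA\psi\le C\rho^{d/2}$, and hence $W_S\le C_\rho$.

Take $y\in S$ with $\psi(y)>1$, and a shortest path from $y$ to a site $y'$ adjacent to a trap. Its length is at most $2d\rho$, and its sites other than $y$ are not traps. Thus $G(y',y)\ge c_\rho G(y,y)$, and \eqref{eq:green} gives $G(y,y)\le C_\rho$. By \eqref{eq:visits}, $W_S\ge W_y\ge c_\rho$. So $\mathsf b(z_0)\ge c_\rho$ for some $z_0\in S$.

Define $\omega'$ by opening a shortest path from $z_0$ to $x$ and turning every other site of $S$ into a trap. The path has at most one site at each graph distance from $x$. Since $d\ge2$, each site of $S$ has two neighbors in $S$ at the same graph distance from $x$, so it is adjacent to a trap. In particular $x$ is a switch of $\omega'$. Moreover, \eqref{eq:green} gives $G'\le C$ on $S\times S$. From \eqref{eq:entrance} we obtain
\[
\max_S\Psi'\le C\rho^{2d},\qquad W_S'\le C_\rho,\qquad\Psi'(x)\ge G'(x,z_0)\mathsf b(z_0)\ge c_\rho.
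\]

Let $M_j$ be the maximum of $\Psi'$ within distance $j$ of $x$. We have $\Psi'=w'(\sA\Psi'+\gamma\psi)$, where $2dw'\le1+o(1)$ everywhere and $2dw'\le1-c$ at traps. Using this equation at a site and at an adjacent trap gives $M_{j-2}\le(1-c)M_j+o(1)$ for $2\le j\le\rho$. Hence $\Psi'(x)\le Ce^{-c\rho}$. By \eqref{eq:visits}, \eqref{eq:infl} and Lemma~\ref{lem:approx},
\[
c_\rho\le\delta_x(\omega')\le Ce^{-c\rho},\qquad|F'-F|\le C_\rho.
\]
Fix $\rho$ large and then $\delta'$ small, so that $\delta_x(\omega')\in\mathcal J:=[2\delta',\delta/2]$.

We now count. Let $\mathcal B$ be the set of typical configurations in the event of the proposition. If $\omega\in\mathcal B$, Lemma~\ref{lem:weak} shows that $\omega'$ belongs to
\[
\mathcal B_x:=\{F\ge-s-C_\rho,\ \mathcal N(\mathcal J)\le K+C_\rho,\ x\text{ is a switch with }\delta_x\in\mathcal J\}.
\]
Each $\omega\in\mathcal B$ offers at least $c_\rho\log t$ choices of $x$. On the other hand, no configuration lies in more than $K+C_\rho$ of the sets $\mathcal B_x$. Summing \eqref{eq:mod} over centers and patterns and using \eqref{eq:ext}, we get
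\[
c_\rho\log t\;\QQ(\mathcal B)\le C_\rho\sum_x\QQ(\mathcal B_x)\le C_\rho(K+C_\rho)e^{\alpha(s+C_\rho)}.\qedhere
\]
\end{proof}

\subsection{Sharp tail asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:tail} under \textup{(B)}]
The claim about $I$ is contained in Lemma~\ref{lem:apriori}. Let $\mu:=e^{\alpha F}\QQ$, and write $\mu(\cdot)$ also for integrals. By \eqref{eq:ext}, $\mu(s\le F<s+1)\le e^\alpha$ for all $s$. We shall prove that
\begin{equation}\label{eq:flat}
\mu(f'(F))\to0\qquad\text{for every }f\in C_c^2(\RR).
\end{equation}
Then every vague limit point of the distribution of $F$ under $\mu$ is a multiple of Lebesgue measure. The first two relations in \eqref{eq:ext} force the multiple to be $\alpha$, and they then give $\QQ(F\ge s)\to e^{-\alpha s}$.

Fix $\delta\in(0,1)$ and take $\delta'$ from Proposition~\ref{prop:many}. Let $\vartheta$ be a Lipschitz function with values in $[0,1]$, equal to one on $[\delta',\delta]$ and to zero outside $(\delta'/2,2\delta)$. Put $\vartheta_x=\vartheta(\delta_x)^P$ if $x$ is a switch, and $\vartheta_x=0$ otherwise. Define
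\[
\pi_x=\frac{p_+e^{\alpha\delta_x}}{p_-+p_+e^{\alpha\delta_x}},\qquad Z=\sum_x\vartheta_x(\mathbf 1_{\{\sigma(x)=+\}}-\pi_x),\qquad N=\sum_x\vartheta_x\pi_x(1-\pi_x)\delta_x,
\]
and $\Xi=Z/(1+N)$. Since $\sum_x\vartheta_x\le C_\delta N$, we have $|\Xi|\le C_\delta$. By Proposition~\ref{prop:many}, $N\to\infty$ in $\mu$-measure on each set $\{|F|\le T\}$.

The quantities $\vartheta_x$ and $\pi_x$ do not change when the switch $x$ is flipped, and $\pi_x$ is the conditional $\mu$-probability of its state $+$. Writing $D_x\Phi=\Phi(\omega^{x,+})-\Phi(\omega^{x,-})$, we therefore have
\begin{equation}\label{eq:ibp}
\mu(Z\Phi)=\sum_x\mu\bigl(\vartheta_x\pi_x(1-\pi_x)D_x\Phi\bigr)
\end{equation}
for bounded $\Phi$. Take $\Phi=\Xi^jf(F)/(1+N)$, where $j\in\{0,1\}$ and $f\in C^2$ is supported in $[-T,T]$, $T\ge1$.

Suppose that $\omega$ is typical and $\vartheta_x>0$. By Lemma~\ref{lem:approx} and \eqref{eq:infl}, Lemma~\ref{lem:weak} applies to the flip of $x$. Let $\epsilon_y$ denote the absolute differences in that lemma. H\"older's inequality gives
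\[
|D_xN|+|D_xZ|\le C_\delta+C_\delta\sum_y\bigl(\vartheta(\delta_y)^{P-1}\epsilon_y+\epsilon_y^P\bigr)\le C_\delta(1+N^{1-1/P}).
\]
Hence there is a set $\mathcal G$, with $\mu(\{|F|\le T+2\}\setminus\mathcal G)\to0$, on which $N\to\infty$, $D_xN=o(N)$ and $D_x\Xi=o(1)$, uniformly over the $x$ with $\vartheta_x>0$.

In \eqref{eq:ibp} we need only consider pairs $\{\omega^{x,+},\omega^{x,-}\}$ with $\vartheta_x>0$ on which $|F|\le T+2$. If one member of the pair is in $\mathcal G$, then at either member
\[
D_x\Phi=\frac{\delta_x}{1+N}\Bigl(\Xi^jf'(F)+O\bigl(\delta|\Xi|^j\|f''\|_\infty\bigr)+o(1)\Bigr).
\]
If neither member is in $\mathcal G$, bound $|D_x\Phi|$ and the main term above by $C\sum(1+N)^{-1}$, the sum being over the two members. The members have comparable $\mu$-weights, and $\sum_x\vartheta_x\le C_\delta N$. So all such pairs together contribute $O(\mu(\{|F|\le T+2\}\setminus\mathcal G))=o(1)$. Summing over $x$, we arrive at
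\begin{equation}\label{eq:stein}
\bigl|\mu(\Xi^{j+1}f(F))-\mu(\Xi^jf'(F))\bigr|\le C\delta\,C_\delta^{\,j}\,T\|f''\|_\infty+o(1),
\end{equation}
where $C$ depends only on $\alpha$.

Let $\chi\ge0$ be smooth, supported in $[-1,1]$ and equal to one on $[-\frac12,\frac12]$. Put $\chi_T=\chi(\cdot/T)$. From \eqref{eq:stein} with $j=1$ and $f=\chi_T^2$,
\[
\mu(\Xi^2\chi_T(F)^2)\le\tfrac12\mu(\Xi^2\chi_T(F)^2)+2\mu(\chi_T'(F)^2)+C_\delta/T+o(1).
\]
Thus $\limsup\mu(\Xi^2\mathbf 1_{\{|F|\le T/2\}})\le C_\delta/T$. The left side is nondecreasing in $T$, so it vanishes for every $T$. Now \eqref{eq:stein} with $j=0$ gives $\limsup|\mu(f'(F))|\le C\delta T\|f''\|_\infty$. Letting $\delta\to0$ proves \eqref{eq:flat}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:blocks}

The following proposition transfers tail asymptotics for $Y$ to a limit law for $U(t)$.

\begin{proposition}\label{prop:blocks}
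Let $\alpha\in(0,2)$, $L=L(t)$, $B=B(t)>0$ and $n=(L/\ell)^d$. Assume that
\begin{enumerate}
\item[(a)] $\log n/\log t\to\infty$;
\item[(b)] $n\PP(Y>yB)\to y^{-\alpha}$ for every $y>0$;
\item[(c)] for every $\ve>0$, $n\PP(Y>yB)\le C_\ve\,y^{-\alpha}(y\vee y^{-1})^\ve$ for all large $t$ and all $y>0$.
\end{enumerate}
Then \eqref{eq:stable} holds.
\end{proposition}

\begin{proof}
Pack $n'=\lfloor L/\ell\rfloor^d\sim n$ cubes of side $\ell$, called blocks, into the box. Turning each block into a torus gives independent copies $Y_1,\dots,Y_{n'}$ of $Y$. Condition (b) identifies the limiting L\'evy measure. By (c) and dominated convergence, the relevant truncated moments also converge. The classical criterion for triangular arrays \cite[Chapter~IV]{Pet75} yields
\[
\sum_iY_i/B-n'\EE\tau_\alpha(Y/B)\xrightarrow{\ d\ }\mathcal S_\alpha.
\]

Let $v_j(x)$ be the contribution to $u(t,x)$ of the paths with exactly $j$ jumps that are not confined to one block. Define $v_j'(x)$ in the same way for the periodic extension of the potential in the block of $x$, with $v_j'(x)=0$ if $x$ is in no block. Then
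\[
U(t)-\sum_iY_i=\sum_{j\ge0}\sum_x\bigl(v_j(x)-v_j'(x)\bigr).
\]
We treat $v_j$; the same estimates apply to $v_j'$. Fix $\ve$ such that $[\alpha-\ve,\alpha+\ve]$ lies in $(0,2)$ and, if $\alpha\ne1$, does not contain $1$. Put $\Theta(y)=y^{-\alpha}(y\vee y^{-1})^\ve$ and $r=\lceil t^2\rceil$. We claim that
\begin{equation}\label{eq:errors}
\sum_x\PP(v_j(x)>yB)\le C\epsilon_j\Theta(y),\qquad\epsilon_j:=\begin{cases}r^{d+1}/\ell,&j\le r,\\ \ell^dj^de^{-(\alpha-\ve)j},&j>r.\end{cases}
\end{equation}

Let $j\le r$. By (a), $v_j(x)$ vanishes for all but $Cr\ell^{d-1}n$ sites $x$. Each $v_j(x)$ is bounded by a copy of $Y^\circ$, the total weight of the paths confined to a cube of radius $r$. The variable $Y$ dominates the maximum of $k=\lfloor\ell/(2r+1)\rfloor^d$ independent copies of $Y^\circ$. If $\PP(Y>yB)<1/2$, it follows that $k\PP(Y^\circ>yB)\le2\PP(Y>yB)$. If $\PP(Y>yB)\ge1/2$, then (c) with $\ve/2$ gives $\Theta(y)\ge n^{1+c}\ge nk$. In both cases $nk\PP(Y^\circ>yB)\le C\Theta(y)$, which proves \eqref{eq:errors}.

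Let $j>r$. Then
\[
v_j(x)\le\frac{(2dt)^j}{j!}\max_{|z-x|\le j}e^{t\xi(z)-2dt},\qquad\frac{(2dt)^j}{j!}\le e^{-j}.
\]
Since $Y\ge e^{t\xi(0)-2dt}$, \eqref{eq:errors} follows from (c) and a union bound.

Our choice of $\ell$ ensures that $\sum_j(j+1)^{d/2}\epsilon_j^{1/2}\to0$. By \eqref{eq:errors}, with probability tending to one no $v_j(x)$ exceeds $B$. Let $\Sigma=\sum_{j,x}v_j(x)\mathbf 1_{\{v_j(x)\le B\}}$. Each $v_j(x)$ is independent of all but $(4j+1)^d$ of the variables $v_j(x')$. Integrating \eqref{eq:errors}, we obtain
\[
\sqrt{\operatorname{Var}\Sigma}\le CB\sum_j(j+1)^{d/2}\epsilon_j^{1/2}=o(B).
\]
Define $\Sigma'$ likewise from $v_j'$. We have proved \eqref{eq:stable} with $A(t)=n'B\,\EE\tau_\alpha(Y/B)+\EE\Sigma-\EE\Sigma'$. This is our centering for $\alpha=1$. If $\alpha<1$, \eqref{eq:errors} gives $\EE\Sigma+\EE\Sigma'=o(B)$. If $\alpha>1$, it shows that removing the truncation changes these means by $o(B)$. Hence $A(t)$ may be replaced by $0$ and by $\EE U(t)$, respectively.
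\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $n\sim n_\alpha$ by \eqref{eq:scales}. Conditions (a) and (b) follow from Theorem~\ref{thm:tail}, and (c) follows from \eqref{eq:ext}.
\end{proof}

\section{Proof of Theorem~\ref{thm:explicit}}\label{sec:explicit}

Put $\Lambda:=\log Y-M(t)$, $\mathsf T(s):=\PP(\Lambda\ge s)$ and $J=J(t)$. Fix $p>0$, and let $Y_p$ be defined as $Y$, on the same torus but at time $pt$. By \eqref{eq:spec}, $Y^p$ and $Y_p$ agree up to a factor $t^{O(1)}$.

The means $\ell^{-d}\EE Y_p$ and $e^{M(pt)}$ differ only through paths with at least $\ell$ jumps. By Jensen's inequality these paths contribute at most $e^{H(pt)-\ell}$, while $M(pt)\ge H(pt)-2dpt$. Hence $\log\EE Y^p=M(pt)+O(\log t)$, and \eqref{eq:M} gives $\log\EE e^{p\Lambda}=\mathsf f(p)J+o(J)$.

The function $\mathsf f$ is smooth and strictly convex, and $p\mathsf f'(p)-\mathsf f(p)=p^\beta$. Markov's inequality and the G\"artner--Ellis lower bound give
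\begin{align}
\mathsf T(s)&\le\exp\bigl(-ps+\mathsf f(p)J+o(J)\bigr)&&\text{uniformly in }s,\label{eq:chernoff}\\
\mathsf T(s_t)&=\exp\bigl(-p^\beta J+o(J)\bigr)&&\text{if }s_t/J\to\mathsf f'(p).\label{eq:ldp}
\end{align}

\begin{lemma}\label{lem:slope}
Assume the hypotheses of Theorem~\ref{thm:explicit}(ii). If $s_t/J\to\mathsf f'(\alpha)$, then $\mathsf T(s_t+\theta)/\mathsf T(s_t)\to e^{-\alpha\theta}$ for every $\theta\in\RR$.
\end{lemma}

\begin{proof}
It suffices to take $\theta>0$. Write $\xi(x)=q(\eta_x)$ as before, and put
\[
y_0=\log(t\ell^d),\qquad\Omega=\{x\in\TT:\eta_x>y_0\},\qquad T=\sum_{x\in\Omega}(\eta_x-y_0).
\]
Since $\PP(|\Omega|\ge k)\le t^{-k}$, \eqref{eq:ldp} allows us to assume that $|\Omega|\le J/\sqrt{\log t}$.

We first show that $\Lambda\ge s_t$ implies $T\ge cJ$. Fix a configuration $\eta$ with $\Lambda\ge s_t$. By \eqref{eq:IMS}, some cube $D$ of side $R$ has principal eigenvalue at most $E+CR^{-2}$. By \eqref{eq:spec}, every configuration that dominates $\eta$ on $D$ has $\Lambda\ge s_t-CR^d$. Thus
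\[
\mathsf T(s_t-CR^d)\ge\exp\Bigl(-\sum_{x\in D}\eta_x\Bigr)\ge\exp(-T-R^dy_0).
\]
As $\beta>d/(d+2)$, we have $R^dy_0=o(J)$. So \eqref{eq:ldp} gives $T\ge(\alpha^\beta-o(1))J$.

Condition on $\Omega$, on $\eta$ outside $\Omega$, and on the ratios $(\eta_x-y_0)/T$ for $x\in\Omega$. Call these data a \emph{ray}. On a ray, $T$ has the gamma law with shape $|\Omega|=o(J)$, so its hazard rate is $1+o(1)$ uniformly on $[cJ/2,\infty)$. The function $\Lambda(T)$ is increasing and continuously differentiable. Fix $\ve\in(0,1/6)$. Since $\Lambda$ is convex in $\xi$, the uniform convergence theorem for the regularly varying function $q'$ provides $\delta\in(0,c/2)$ such that
\begin{equation}\label{eq:semiconvex}
\Lambda(T\pm\delta J)\ge\Lambda(T)+(\pm1-\ve)\,\delta J\,\Lambda'(T)\qquad(T\ge cJ).
\end{equation}

Consider a ray that reaches the level $s_t$, say at $T=\tau\ge cJ$. Call it \emph{bad} if $|\alpha\Lambda'(T)-1|\ge3\ve$ for some $T\ge\tau$ with $\Lambda(T)\le s_t+\theta$. The first such point $T_0$ satisfies $T_0\le\tau+2\alpha\theta$. Let $\pm$ be the sign of $\alpha\Lambda'(T_0)-1$. By \eqref{eq:semiconvex},
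\[
\Lambda(T_0\pm\delta J)\ge s_t+(\ve\pm1)\delta J/\alpha.
\]
Using the hazard rate, and then \eqref{eq:chernoff} with $p=\alpha$, we see that the bad rays of either sign contribute to $\mathsf T(s_t)$ at most
\[
e^{\pm\delta J+o(J)}\,\mathsf T\bigl(s_t+(\ve\pm1)\delta J/\alpha\bigr)\le\exp\bigl(-\alpha^\beta J-\ve\delta J+o(J)\bigr).
\]
This is negligible by \eqref{eq:ldp}. On every other ray, $\Lambda$ reaches $s_t+\theta$ at $T=\tau+\alpha\theta(1+O(\ve))$. Hence $\mathsf T(s_t+\theta)/\mathsf T(s_t)=e^{-\alpha\theta(1+O(\ve))}+o(1)$, and $\ve$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
(i) The point $s_t=\log B_\alpha(t)-M(t)$ maximizes $e^{\alpha s}\mathsf T(s)$. By \eqref{eq:ldp}, the maximum is at least $e^{\mathsf f(\alpha)J+o(J)}$. So \eqref{eq:chernoff} with $p=\alpha\pm\ve$ gives
\[
\pm\ve s_t\le\bigl(\mathsf f(\alpha\pm\ve)-\mathsf f(\alpha)+o(1)\bigr)J.
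\]
Thus $s_t/J\to\mathsf f'(\alpha)$, and \eqref{eq:ldp} yields $\log n_\alpha\sim\alpha^\beta J$. Since $\log\ell=o(J)$, (i) follows.

(ii) We check the conditions of Proposition~\ref{prop:blocks}. Condition (a) is clear. Put $s_t=\log B(t)-M(t)$, so that $\mathsf T(s_t)\ge1/n>\mathsf T(s_t+\theta)$ for all $\theta>0$. By \eqref{eq:ldp}, $s_t/J\to\mathsf f'(\alpha)$. Lemma~\ref{lem:slope} gives $n\mathsf T(s_t)\to1$, and then (b).

The lemma holds along every admissible choice of $s_t$. Hence for each $\ve>0$ there is $\delta>0$ such that, for large $t$,
\[
|\log\mathsf T(s)-\log\mathsf T(s+1)-\alpha|\le\ve\qquad\text{whenever }|s-s_t|\le2\delta J.
\]
This proves (c) for $|\log y|\le\delta J$. For $|\log y|>\delta J$, \eqref{eq:chernoff} with $p=\alpha$ gives $n\PP(Y>yB)\le y^{-\alpha}e^{o(J)}$, which also implies (c).
\end{proof}

\end{document}
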